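\documentclass[12pt]{amsart}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ra}{\rightarrow}
\newcommand{\e}{\epsilon}

\begin{document}

\title[Discrete Components and Measures on the Equator]
{Discrete Components of Complementary Series and Measures on the Equator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 22E46; Secondary 22E45, 11F75}

\begin{abstract}
We give a short proof of the theorem of Speh and Venkataramana on
complementary series of $SO(n-1,1)$ which occur discretely in
complementary series of $SO(n,1)$. It covers all exterior powers at
once, and the whole range of the continuous parameter.

The invariant metric for $SO(n,1)$ is a double integral over a sphere.
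On the equator, its kernel restricts to the kernel for $SO(n-1,1)$. The
embedding consists in regarding a section over the equator as a measure
on the sphere, and it is justified by dominated convergence.
\end{abstract}

\maketitle

\section{Introduction}

Selberg \cite{Sel} showed that the Laplacian of a congruence quotient of
the upper half plane has no eigenvalue between $0$ and $3/16$. A gap
independent of the congruence subgroup exists for functions on other
locally symmetric spaces as well, by work of Clozel \cite{Clo}, and
Bergeron \cite{Ber} conjectured such a gap for differential forms on
real hyperbolic manifolds. Speh and Venkataramana \cite{SV1,SV2} reduced
this conjecture to the middle degree (for the later approach through
Arthur's work, see \cite{BC}). Their reduction combines the method of
Burger and Sarnak \cite{Bu-Sa} with a local theorem on complementary
series. That local theorem is the subject of this note. \\

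To state it, let $P=MAN$ be a minimal parabolic subgroup of $G=SO(n,1)$,
and $K\supset M$ a maximal compact subgroup. Write $\wedge^i$ for the
$i$-th exterior power of the standard representation of $M$, where
$0\leq i\leq [n/2]-1$, and $\rho_P^2$ for the modular character of $P$.
Let $\pi_u(i)$ be the space of $K$-finite vectors of the normalised
induced representation
\[ Ind_P^G(\wedge^i\otimes\rho_P^u),\qquad 0<u<1-\frac{2i}{n-1}. \]
In this range $\pi_u(i)$ is irreducible and has an invariant inner
product (\cite{Kn-St}; see also \cite{KS2}). Its completion
$\widehat{\pi_u(i)}$ is the {\bf complementary series representation}.
The existence of these representations is presupposed by the theorem,
and is the only result on them that the proof will quote. For the
standard subgroup $H=SO(n-1,1)$, the corresponding representations are
written $\sigma_{u'}(i)$ and $\widehat{\sigma_{u'}(i)}$.

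\begin{theorem}[Speh--Venkataramana]\label{mainth}
Suppose that
\[ \frac{1}{n-1}<u<1-\frac{2i}{n-1},\qquad u'=\frac{(n-1)u-1}{n-2}. \]
Then there is an $H$-equivariant isometric embedding
\[ J:\widehat{\sigma_{u'}(i)}\ra\widehat{\pi_u(i)}. \]
Thus $\widehat{\sigma_{u'}(i)}$ is a discrete component of the
restriction of $\widehat{\pi_u(i)}$ to $H$.
\end{theorem}

The passage from $(n,u)$ to $(n-1,u')$ preserves the number
$(n-1)(1-u)$. Applying the theorem $n-m$ times therefore gives the
following.

\begin{corollary}
Let $2\leq m<n$ and $\frac{n-m}{n-1}<u<1-\frac{2i}{n-1}$. The
complementary series of $SO(m,1)$ attached to $\wedge^i$ and to the
parameter $\frac{(n-1)u-(n-m)}{m-1}$ occurs discretely in
$\widehat{\pi_u(i)}$.
\end{corollary}

Several proofs of Theorem \ref{mainth} are known. The one outlined in
\cite{SV1} treats $i=0$ by the Fourier transform, and reaches the other
cases through multiplicity one and estimates on $K$-types. In
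\cite{SV2} the Fourier transform is used for every $i$. The case $i=0$
is also contained in \cite{Zh,KS1,MO}, and Weiske \cite{We} has found
the entire branching law for all $i$. The shortest earlier proof for all
$i$ that we know is that of Frahm, {\O}rsted and Zhang \cite{FOZ}. They
start from the Knapp--Stein kernel, and use its Fourier transform,
computed in \cite{FO}, to compare the invariant norms with Sobolev
norms. They then prove a trace inequality, take the adjoint of the trace
map and apply Schur's lemma.

We start from the same kernel, but never diagonalise it. No Fourier
transform, decomposition into $K$-types, Sobolev space or trace
inequality is needed. The idea that discrete components are formed by
distributions carried by a submanifold is due to Neretin and Olshanskii
\cite{NO,Ne1}. For $i=0$, Neretin \cite{Ne2} describes our subspace in
just this way, in the language of Sobolev spaces. Smoothing a measure of
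finite energy is a classical device of potential theory (see \cite{La}).
What we add is the observation that this device, applied directly to the
matrix valued kernel, proves the whole theorem. \\

The proof has three steps. \\

(1) The metric of $\pi_u(i)$ is a double integral over the sphere
$S=G/P$, whose kernel is $|x-y|^{-2\lambda}$ times a reflection. The
metric of $\sigma_{u'}(i)$ is the integral of the {\it same} kernel over
the equator $S'$. The condition $u>\frac{1}{n-1}$ says that the latter
integral converges absolutely. \\

(2) We spread a section $f$ on $S'$ over a band of width $2\e$, and get
a section $f_\e$ on $S$. By dominated convergence,
$\langle f_\e,f_\delta\rangle$ tends to $\|f\|^2$ as $\e,\delta\ra0$. \\

(3) Hence $f_\e$ converges to a vector $Jf$ of the same norm as $f$. The
invariance of the kernel makes $J$ equivariant. \\

Section \ref{prelim} contains step (1), which is standard but is proved
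for completeness. Steps (2) and (3) are in Section \ref{embedding}.

\section{Notation and Preliminary Results}\label{prelim}

Put
\[ \lambda=\frac{(n-1)(1-u)}{2}=\frac{(n-2)(1-u')}{2}. \]
The hypothesis of Theorem \ref{mainth} becomes
\begin{equation}\label{range}
2i<2\lambda<n-2 .
\end{equation}
In particular $n\geq3$ and $\lambda>0$. We write $(\ ,\ )$ for the
standard Hermitian product on $\C^n$ and on $\wedge^i\C^n$. A linear map
and its $i$-th exterior power are denoted by the same letter.

\subsection{The representations on the sphere}

Let $G$ preserve the form $x_1^2+\cdots+x_n^2-x_{n+1}^2$. It acts on the
unit sphere $S\subset\R^n$, viewed as the set of isotropic lines
$\R(x,1)$. We take for $P$ the stabiliser of $e_1\in S$, and for $H$ the
stabiliser of the vector $(e_n,0)$. Then $H$ preserves the equator
$S'=S\cap e_n^\perp$, and $S'=H/(P\cap H)$.

For $g\in G$, define $c_g(x)>0$ by $g(x,1)=\pm c_g(x)^{-1}(gx,1)$; the
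sign does not depend on $x$, since $S$ is connected. The Lorentz product
of $(x,1)$ and $(y,1)$ is $-\frac12|x-y|^2$, so
\begin{equation}\label{distance}
|gx-gy|^2=c_g(x)\,c_g(y)\,|x-y|^2 .
\end{equation}
Hence the derivative of $g$ at $x$ is $c_g(x)O_g(x)$, with
$O_g(x):T_xS\ra T_{gx}S$ an isometry.

Let $X$ be $S$ or $S'$, with its surface measure. Denote by $\cC(X)$ the
space of continuous maps $F:X\ra\wedge^i\C^n$ such that
$F(x)\in\wedge^iT_xX\otimes\C$ for all $x$. The formula
\begin{equation}\label{action}
(gF)(gx)=c_g(x)^{\lambda-\dim X}\,O_g(x)F(x)
\end{equation}
defines an action of $G$ on $\cC(S)$, and of $H$ on $\cC(S')$. These are
the compact pictures of $\pi_u(i)$ and $\sigma_{u'}(i)$. Indeed, $M$
acts on $T_{e_1}S$ by its standard representation,
$c_{man}(e_1)^{n-1}=\rho_P(a)^{-2}$, and
$\lambda-(n-1)=-(n-1)(1+u)/2$. So a function $\Phi$ on $G$ with
$\Phi(gman)=\rho_P(a)^{-1-u}m^{-1}\Phi(g)$ corresponds to the section
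\[ F(ge_1)=c_g(e_1)^{\lambda-(n-1)}O_g(e_1)\Phi(g). \]
The same holds for $H$, because $\lambda-(n-2)=-(n-2)(1+u')/2$. (Another
convention for the standard representation of the disconnected group $M$
twists both representations by one character of $G$. This does not
affect the theorem.)

\subsection{The invariant kernel}

For $z\neq0$ in $\R^n$, let $R_z$ be the reflection in the hyperplane
$z^\perp$. For distinct $x,y\in S$ put
\[ k(x,y)=|x-y|^{-2\lambda}R_{x-y}\ \in\ End(\wedge^i\C^n). \]
This is the Knapp--Stein kernel (compare \cite{SV2,FO}). Its operator
norm is $|x-y|^{-2\lambda}$. If $(X,Y)$ is one of $(S,S)$, $(S',S)$ and
$(S',S')$, and $F_1\in\cC(X)$, $F_2\in\cC(Y)$, set
\[ B(F_1,F_2)=\int_X\int_Y\big(k(x,y)F_1(x),F_2(y)\big)\,dy\,dx . \]
The integral $\int_Y|x-y|^{-2\lambda}dy$ does not depend on $x\in Y$,
and it is finite because $2\lambda<n-2\leq\dim Y$. Thus $B$ converges
absolutely and is continuous for the supremum norms.

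\begin{lemma}\label{invariance}
The pairing $B$ is $G$-invariant on $\cC(S)\times\cC(S)$. It is
$H$-invariant on $\cC(S')\times\cC(S)$ and on $\cC(S')\times\cC(S')$.
\end{lemma}

\begin{proof}
Differentiating in $x$ along $v\in T_xS$, and in $y$ along $w\in T_yS$,
we find
\[ \partial_v\partial_w\log|x-y|^2=-2\,\frac{(R_{x-y}v,w)}{|x-y|^2}. \]
Apply $\partial_v\partial_w$ to the logarithm of (\ref{distance}). The
terms $\log c_g(x)$ and $\log c_g(y)$ drop out, and what remains is
\[ \big(R_{gx-gy}O_g(x)v,\,O_g(y)w\big)=(R_{x-y}v,w). \]
On taking determinants, this holds for $i$-vectors $v,w$ as well. Now
substitute $gx,gy$ for $x,y$ in $B(gF_1,gF_2)$. The factor $c_g(x)$
appears with exponent $\lambda-\dim X$ from (\ref{action}), $\dim X$
from the measure, and $-\lambda$ from (\ref{distance}). So it cancels,
and so does $c_g(y)$.
\end{proof}

\begin{lemma}\label{metric}
The invariant metrics of $\pi_u(i)$ and $\sigma_{u'}(i)$ are non-zero
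real multiples of $B$. The completions of $\cC(S)$ and $\cC(S')$ for
these multiples of $B$ are $\widehat{\pi_u(i)}$ and
$\widehat{\sigma_{u'}(i)}$.
\end{lemma}

\begin{proof}
On $\cC(X)$ the form $B$ is Hermitian, since $R_{x-y}=R_{y-x}$ is
self-adjoint. It is not zero. To see this, fix $p\in X$ and a non-zero
$v\in\wedge^iT_pX=\wedge^iT_{-p}X$, and note that $R_{2p}v=v$. Take a
section equal to $v$ at $\pm p$, and multiply it by non-negative bump
functions of small support around $p$ and around $-p$. The two resulting
sections satisfy $\mathrm{Re}\,B(F_1,F_2)>0$.

The vectors finite under $K$ (respectively $K\cap H$) are uniformly
dense in $\cC(X)$, so $B$ is non-zero on them. They form an irreducible
module, on which an invariant Hermitian form is unique up to a real
scalar, by Schur's lemma. This and Lemma \ref{invariance} give the first
assertion. The second follows from the same density.
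\end{proof}

Replacing $k$ by $-k$ if necessary, we take the metric
$\langle\ ,\ \rangle$ of $\widehat{\pi_u(i)}$ to be $B$.

\section{The Embedding of the Complementary Series}\label{embedding}

\subsection{Spreading a section over a band}

For $x\in S'$ and $|t|<\pi/2$, let
\[ x_t=(\cos t)\,x+(\sin t)\,e_n\in S . \]
In these coordinates the measure on $S$ is $(\cos t)^{n-2}dx\,dt$. We
have
\[ |x_s-y_t|^2=\cos s\,\cos t\,|x-y|^2+2-2\cos(s-t), \]
which gives the one estimate of the proof:
\begin{equation}\label{estimate}
\|k(x_s,y_t)\|\leq(\cos s\,\cos t)^{-\lambda}\,|x-y|^{-2\lambda}.
\end{equation}

Fix a continuous function $\phi\geq0$ on $\R$, supported in $[-1,1]$,
with integral $1$. For $f\in\cC(S')$ and $0<\e\leq1$, put
\[ f_\e(x_t)=\e^{-1}\phi(t/\e)\,(\cos t)^{2-n}f(x),\qquad
   f_\e(\pm e_n)=0 . \]
A vector tangent to $S'$ at $x$ is orthogonal to $x$ and to $e_n$, hence
is tangent to $S$ at $x_t$. Therefore $f_\e\in\cC(S)$.

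\begin{lemma}\label{limit}
Let $f\in\cC(S')$ and $F\in\cC(S)$. As $\e$ and $\delta$ tend to $0$
independently,
\[ B(f_\e,f_\delta)\ra B(f,f),\qquad B(f_\e,F)\ra B(f,F). \]
\end{lemma}

\begin{proof}
After rescaling the latitudes, we have
\begin{align*}
B(f_\e,f_\delta)&=\int\phi(s)\phi(t)\,
 \big(k(x_{\e s},y_{\delta t})f(x),f(y)\big)\,dx\,dy\,ds\,dt,\\
B(f_\e,F)&=\int\phi(s)(\cos t)^{n-2}\,
 \big(k(x_{\e s},y_t)f(x),F(y_t)\big)\,dx\,dy\,ds\,dt .
\end{align*}
Here $x,y\in S'$ and $|s|\leq1$, while $|t|\leq1$ in the first integral
and $|t|<\pi/2$ in the second. The numbers $\cos\e s$ and $\cos\delta t$
are at least $\cos1$, and $(\cos t)^{n-2-\lambda}\leq1$. So by
(\ref{estimate}) both integrands are bounded by $C|x-y|^{-2\lambda}$,
with $C$ independent of $\e$ and $\delta$. This function is integrable
on $S'\times S'$, by (\ref{range}). For $x\neq y$ the integrands
converge to their values at $\e=\delta=0$, and the integrals of those
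values are $B(f,f)$ and $B(f,F)$. The lemma follows by dominated
convergence.
\end{proof}

\subsection{Proof of Theorem \ref{mainth}}

Let $f\in\cC(S')$. In
\[ \|f_\e-f_\delta\|^2
 =B(f_\e,f_\e)-B(f_\e,f_\delta)-B(f_\delta,f_\e)+B(f_\delta,f_\delta) \]
each of the four values of $B$ tends to $B(f,f)$, by Lemma \ref{limit}.
Hence $f_\e$ converges in $\widehat{\pi_u(i)}$ as $\e\ra0$. Its limit
$Jf$ depends linearly on $f$, and the same lemma gives
\begin{equation}\label{J}
\|Jf\|^2=B(f,f),\qquad \langle Jf,F\rangle=B(f,F)\quad(F\in\cC(S)).
\end{equation}
The first equation shows that $B\geq0$ on $\cC(S')$. By Lemma
\ref{metric} we may therefore take $B$ as the metric of
$\widehat{\sigma_{u'}(i)}$, and $J$ extends to an isometry of
$\widehat{\sigma_{u'}(i)}$ into $\widehat{\pi_u(i)}$.

For $h\in H$, the second equation and Lemma \ref{invariance} give
\[ \langle J(hf),hF\rangle=B(hf,hF)=B(f,F)=\langle Jf,F\rangle
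   =\langle hJf,hF\rangle . \]
The sections $hF$ are dense in $\widehat{\pi_u(i)}$, so $J(hf)=hJf$. The
image of $J$ is thus a closed $H$-invariant subspace, unitarily
equivalent to $\widehat{\sigma_{u'}(i)}$. This proves Theorem
\ref{mainth}. \qed

\begin{remark}
The proof also applies at the end point $\lambda=i$, when $2i<n-2$.
There $\pi_u(i)$ has a unique irreducible quotient, namely the
cohomological representation $A_i(n)$ of degree $i$, and
$\sigma_{u'}(i)$ has the unique irreducible quotient $A_i(n-1)$ (see
\cite[Theorem 2.20]{KS2}). On each module $B$ is invariant and non-zero
as before, and it is semi-definite, as one sees by letting $\lambda$
decrease to $i$. The quotient by the radical of $B$ is unitary, hence
semi-simple, and so it is $A_i(n)$, respectively $A_i(n-1)$. With this
in place of Lemma \ref{metric}, the present section shows that the
completion of $A_i(n-1)$ occurs discretely in that of $A_i(n)$. This is
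the second theorem of \cite{SV1}, except for its borderline case
$2i=n-2$, which does not arise in Theorem \ref{mainth} and is not
treated here.
\end{remark}

\end{document}
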